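\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Timelike Currents in Non-metric Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Roberts found a wavefunction of Palatini scalar-tensor cosmology with everywhere timelike current,
for flat space, exponential couplings and a constant potential.
Here exact wavefunctions with this property are proved to exist for arbitrary positive couplings
and any non-negative potential, in flat and open universes.
Closed universes and sign-changing potentials are covered under conditions at large field only,
and on a compact range of the field no condition on the potential is needed.
Some condition is unavoidable: with exponential couplings and a positive cosmological constant,
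such a wavefunction exists unless the universe is closed and the exponent is $\pm1$,
and then there is none.
\end{abstract}
\tableofcontents

\section{Introduction}\label{intro}
The Wheeler-DeWitt equation has a conserved current. This gives a positive density on all spacelike
slices of minisuperspace when it is timelike, and the question studied here is which scalar-tensor
theories have an exact wavefunction for which that holds everywhere.

Wavefunctions for particular scalar-tensor theories were obtained by Pimentel and Mora \cite{pm}
and by Fabris, Pinto-Neto and Velasco \cite{fpv}.
Soluble potentials were treated by Garay, Halliwell and Mena Marug\'an \cite{ghm}
and by Basilakos et al.\ \cite{bkst},
and positivity of the current in the semiclassical approximation by Vilenkin \cite{vil}.
The closest work is by Roberts \cite{roberts}, who found a solution of constant modulus and timelike
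current for exponential couplings, and raised the question of how other solutions behave.
Maki, Lin and Kohri \cite{mlk} have since classified the flat models with a solution of constant
modulus, and these form finite-parameter families.
Sengupta and Moniz \cite{sm} reduce general couplings to the Einstein frame and analyse the flux
for vanishing and exponential potentials.
These exact results all rest on solving the equation in closed form.
We know of no earlier existence result for an arbitrary potential,
nor of a model in which all solutions were shown to fail.

The action and line element are those of \cite{roberts},
\begin{equation}\label{action}
\int d^4x\sqrt{-g}\left\{A(\phi)g^{ab}R_{ab}(\Gamma)-B(\phi)g^{ab}\phi_a\phi_b-V(\phi)\right\},
\end{equation}
\begin{equation}\label{rw}
ds^2=-N(t)^2dt^2+a(t)^2\left\{\frac{dr^2}{1-kr^2}+r^2d\Omega^2\right\},\qquad k=0,\pm1,
\end{equation}
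with an independent symmetric connection $\Gamma$. The current is normalized as
\begin{equation}\label{current}
j=\im(\psi^*d\psi).
\end{equation}
A \emph{timelike wavefunction} will mean a smooth exact solution of the Wheeler-DeWitt equation
whose current is timelike at every point of minisuperspace.

In \S\ref{cc} the model of \cite{roberts} is given a normalizable timelike wavefunction (R1).
The main results are the general existence statements (R2)--(R4) of \S\ref{nn} and \S\ref{gp},
and the non-existence statement (R5) of \S\ref{cp}.
Throughout, $A>0$, $B>0$ and $V$ are smooth on an open interval,
any cosmological constant is included in $V$, and the ordering is Laplace-Beltrami.
Coordinate subscripts are derivatives, except on $j$ where they are components.
Existence, uniqueness and smoothness for the Cauchy and Goursat problems of a linear wave equation
in two variables are used freely \cite{ch}.

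\section{Scalar-tensor theory}\label{stt}
The following reduction is known, see \cite{roberts,sm}.
Varying $\Gamma$ makes it the Christoffel connection of $Ag_{ab}$. Put
\begin{equation}\label{vars}
e^\beta=\sqrt{A}\,a,\qquad \tilde N=\sqrt{A}\,N,\qquad
d\chi=\sqrt{\frac{B}{6A}}\,d\phi,\qquad \cV(\chi)=\frac{V}{6A^2},
\end{equation}
and let $\cI$ be the range of $\chi$, an open interval taken to contain $0$.
Up to a constant factor and a total derivative the Lagrangian is
\begin{equation}
\frac{e^{3\beta}}{2\tilde N}\left(-\dot\beta^2+\dot\chi^2\right)
-\frac{\tilde N}{2}\left(e^{3\beta}\cV-ke^{\beta}\right),
\end{equation}
so that the mini-metric is $e^{3\beta}(-d\beta^2+d\chi^2)$ on $\mathbb{R}\times\cI$.
In the null coordinates $2u=\beta+\chi$, $2v=\beta-\chi$ the Wheeler-DeWitt equation is
\begin{equation}\label{wdw}
\psi_{\beta\beta}-\psi_{\chi\chi}+W\psi=\psi_{uv}+W\psi=0,\qquad
\hbar^2W=e^{4\beta}\left(e^{2\beta}\cV(\chi)-k\right).
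\end{equation}
The metric variation of (\ref{action}) leads to the same equation with $B$ replaced by
$B+3A'^2/2A$, so everything below applies to it as well.

The current obeys $\partial_vj_u+\partial_uj_v=0$ and has size $-e^{-3\beta}j_uj_v$.
Hence, after complex conjugation if necessary, $\psi$ is a timelike wavefunction exactly when
\begin{equation}\label{tl}
j_u>0,\qquad j_v>0\qquad\text{everywhere}.
\end{equation}
Equivalently, $\psi$ has no zeros and its phase $S$ has $S_u>0$ and $S_v>0$.
If $|\psi|$ is a non-zero constant then (\ref{wdw}) gives $S_{uv}=0$ and $W=S_uS_v$,
so $W$ is a function of $u$ times a function of $v$.
Solutions of constant modulus therefore cannot reach a general theory.

\section{Cosmological constant}\label{cc}
The model of \cite{roberts} is $A=Ce^{\gamma\phi}$, $B=6A$, $V=2\Lambda>0$, that is
\begin{equation}\label{expo}
\cV=ce^{-2\gamma\chi},\qquad c=\frac{\Lambda}{3C^2},\qquad \cI=\mathbb{R}.
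\end{equation}
For $k=0$ and any real $\gamma$, the increasing changes of null coordinate
\begin{equation}
dx=\frac{\sqrt c}{\hbar}e^{2(3-\gamma)u}du,\qquad dy=\frac{\sqrt c}{\hbar}e^{2(3+\gamma)v}dv
\end{equation}
turn (\ref{wdw}) into $\psi_{xy}+\psi=0$.
The solution in \cite{roberts} is a plane wave in these coordinates and has infinite flux.
Localized Klein-Gordon solutions can be made by a complex shift of the coordinates,
as in Perel and Fialkovsky \cite{pf}. Following that idea take, with principal roots,
\begin{equation}\label{packet}
\psi=z^{-1/2}\exp\left(2i\sqrt z\sqrt\zeta\right),\qquad z=x+i,\quad \zeta=y+i.
\end{equation}
Then $\psi_y=i\zeta^{-1/2}\exp(2i\sqrt z\sqrt\zeta)$, so $\psi_{xy}=-\psi$, and
\begin{equation}
j_x=|\psi|^2\left(\frac{1}{2|z|^2}+\re\frac{\sqrt\zeta}{\sqrt z}\right),\qquad
j_y=|\psi|^2\re\frac{\sqrt z}{\sqrt\zeta}.
\end{equation}
Both roots have argument in $(0,\pi/2)$, so $j_x,j_y>0$ on the whole $(x,y)$ plane.

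By conservation there is a function $\Phi$ with $d\Phi=j_xdx-j_ydy$,
increasing in $x$ and decreasing in $y$.
On the line $y=-x$ one has $j_x+j_y\le\frac52|\psi|^2\le\frac52e^{-4|x|}$, so $\Phi$ is bounded there.
It is then bounded everywhere, because $\Phi(-r,r)\le\Phi(x,y)\le\Phi(r,-r)$ for $r=\max(|x|,|y|)$.
At constant $\beta$ one has $d\Phi=j_\beta d\chi$, and by the same monotonicity
$\int j_\beta\,d\chi$ is the supremum of $\Phi$ over minisuperspace minus its infimum. Thus:

\medskip\noindent\textbf{(R1)}
\emph{For (\ref{expo}) with $k=0$ and any $\gamma$, (\ref{packet}) is a timelike wavefunction
whose flux $\int j_\beta\,d\chi$ is finite and independent of $\beta$.}

\section{Non-negative potential}\label{nn}
Now let $A$ and $B$ be arbitrary, $V\ge0$ and $k\le0$, so that $W\ge0$.
The idea is to evolve (\ref{wdw}) in $\chi$ instead of $\beta$.
In that direction it preserves positivity, as in the hyperbolic maximum principles of \cite{pw},
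and the current turns out to inherit this property.

Let $g(\beta)$ and $h(\beta)$ be smooth real functions with $|h|<g'$,
and let $\psi=X+iY$ be the solution on $\mathbb{R}\times\cI$ with
\begin{equation}\label{data}
\psi=1+ig(\beta),\qquad \psi_\chi=ih(\beta)\qquad\text{at }\chi=0.
\end{equation}
Consider first $\chi\ge0$, that is $u\ge v$. The real part satisfies
\begin{equation}
X(u,v)=1+\int_v^udu'\int_v^{u'}dv'\,(WX)(u',v').
\end{equation}
This Volterra equation has a non-negative kernel, so iteration gives $X\ge1$.
Differentiating it gives
\begin{equation}
p\equiv X_u/X\ge0,\qquad q\equiv-X_v/X\ge0.
\end{equation}
The current is $j=X\,dY-Y\,dX$. By (\ref{wdw}),
$\partial_vj_u=X_vY_u-Y_vX_u=(X_vj_u-X_uj_v)/X$, and so
\begin{equation}\label{coop}
-\partial_vj_u=\partial_uj_v=qj_u+pj_v.
\end{equation}
Integrating along null lines from $\chi=0$, where $j_u=g'+h$ and $j_v=g'-h$,
\begin{align}
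j_u(u,v)&=(g'+h)(2u)+\int_v^u(qj_u+pj_v)(u,v')\,dv',\\
j_v(u,v)&=(g'-h)(2v)+\int_v^u(qj_u+pj_v)(u',v)\,du'.
\end{align}
On each compact characteristic triangle based on $\chi=0$ this is a Volterra system with positive
source and bounded non-negative kernel.
Its iteration series converges and has non-negative terms, so
\begin{equation}\label{lower}
j_u\ge(g'+h)(2u)>0,\qquad j_v\ge(g'-h)(2v)>0.
\end{equation}
The reflection $\chi\to-\chi$ exchanges $u$ and $v$, reverses $h$ and preserves $W\ge0$,
so (\ref{lower}) holds for $\chi\le0$ too. Thus:

\medskip\noindent\textbf{(R2)}
\emph{For all $A,B>0$, all $V\ge0$ and $k=0,-1$, every pair of smooth functions with $|h|<g'$
gives a timelike wavefunction through (\ref{data}).}
\medskip

For example $g=\beta$, $h=0$ gives $j_\beta^2-j_\chi^2\ge1$ everywhere, whatever the theory.
Taking $g>0$ instead makes the Born density $|\psi|^2=1+g^2$ on $\chi=0$
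increase strictly with the scale factor.

\section{General potential}\label{gp}
If $k=1$, or if $V$ is somewhere negative, then $W$ is somewhere negative and the argument of
\S\ref{nn} fails. It is replaced by a construction from real solutions which vary very steeply
in one null coordinate and very slowly in the other. For these only the sign of $W$ at infinity matters.
Until (R4) assume $\cI=\mathbb{R}$, so that minisuperspace is the whole $(u,v)$ plane.

\paragraph{Ends.}
The plane has four null ends, $u\to\pm\infty$ and $v\to\pm\infty$.
Call the end $v\to+\infty$ \emph{positive} if, for each bounded range of $u$,
$W\ge0$ for all sufficiently large $v$, and \emph{negative} if likewise $W\le0$.
Call it \emph{decaying} if there is a $\delta>0$ such that $e^{\delta|v|}W$ is bounded on $v\ge0$
for each bounded range of $u$. The definitions at the other ends are analogous.
An end has \emph{type $+$} if it is positive or decaying,
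and \emph{type $-$} if it is negative or decaying.

Call the half-plane $v\le0$ \emph{good} if $v\to-\infty$ has type $+$,
and the half-plane $v\ge0$ good if $v\to+\infty$ has type $-$.

\paragraph{Steep solutions.}
Let $n(v)=e^{-\delta|v|}$ on each half-line whose end is decaying, and otherwise let
$n(v)=1+\max\{|W(u',v')|:|u'|,|v'|\le|v|\}$. There is then a continuous $m(u)\ge1$ with
\begin{equation}
|W(u,v)|\le m(u)n(v).
\end{equation}
Enlarge $m$ so that also $|\partial_v^lW(u,v)|\le m(u)$ whenever $l\le|u|$ and $|v|\le|u|$.
Put $E(v)=\exp|\int_0^vn|$ and $m^*(u)=\max_{[u-1,u]}m$, and fix a continuous function
\begin{equation}
M(u,v)\ge(1+m^*(u))(1+n(v))E(v).
\end{equation}
With $W_\pm=\max(\pm W,0)$ define
\begin{equation}
\mu(u)=\int_{-\infty}^0W_-E\,dv+\int_0^\infty W_+E\,dv,
\end{equation}
where each term is included only if its half-plane is good.
The function $\mu$ is locally bounded, since in each term either the integrand vanishes for large $|v|$,
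or $E$ is bounded and $W$ decays exponentially.
All these functions depend on $W$ alone.

Now let $L(u)\ge1$ be any continuous function, and choose a smooth $\lambda$ with
\begin{equation}\label{lam}
\lambda\ge m+2\mu,\qquad \lambda\ge L(u)\ \text{ on }[u-1,u]\ \text{ for every }u.
\end{equation}
Put $F(u)=\exp\int_0^u\lambda$, which tends to $0$ as $u\to-\infty$. Then
\begin{equation}\label{Fb}
\int_{-\infty}^umF\le F(u),\qquad F(u-1)\le\frac{F(u)}{L(u)},\qquad
\int_{-\infty}^umF\le(1+m^*(u))\frac{F(u)}{L(u)}.
\end{equation}
The first bound uses $mF\le F'$ and the second uses $e^{-L}\le1/L$.
For the third, split the integral at $u-1$ and use $F\le F'/L(u)$ on $[u-1,u]$.

Consider the equation
\begin{equation}\label{volt}
P=F+\cT P,\qquad (\cT f)(u,v)=-\int_0^vdv'\int_{-\infty}^udu'\,(Wf)(u',v').
\end{equation}
By induction and the first bound in (\ref{Fb}), $|\cT^lF|\le F(\ln E)^l/l!$.
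So $P=\sum_l\cT^lF$ converges, solves (\ref{volt}), and has $|P|\le FE$. Its derivatives are
\begin{equation}\label{Pder}
P_u=F'-\int_0^vWP\,dv',\qquad P_v=-\int_{-\infty}^uWP\,du',
\end{equation}
so $P$ is a real solution of (\ref{wdw}).
On bounded ranges of $v$ each $\partial_v^lW$ is $O(m)$, so the second formula can be differentiated
repeatedly in $v$, with each $\partial_v^lP=O(F)$.
The Goursat data $P(0,v)$ and $P(u,0)=F(u)$ are therefore smooth, and hence so is $P$.
From (\ref{Fb})--(\ref{Pder}), on the whole plane,
\begin{equation}\label{est}
|P-F(u)|\le\frac{MF(u)}{L(u)},\qquad |P_v|\le\frac{MF(u)}{L(u)},\qquad |P_u-F'(u)|\le MF(u).
\end{equation}

On a good half-plane there are also the lower bounds
\begin{equation}\label{good}
P\ge\tfrac12F(u),\qquad P_u\ge\tfrac12F'(u).
\end{equation}
To see this, suppose that $0\le f\le FE$ on that half-plane and let $\hat f=F+\cT f$.
Then $|\hat f|\le FE$ and $\hat f_u\ge F'-\mu F\ge F'/2$.
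Integrating from $u=-\infty$ gives $\hat f\ge F/2$.
So all the iterates starting from $f=F$ satisfy (\ref{good}), and by (\ref{Pder}) so does their limit $P$.

\paragraph{Choice of steepness.}
The form of (\ref{wdw}) is unchanged by $u\leftrightarrow v$ and by $(u,v)\to(-u,-v)$,
so the construction can be made in four ways.
From now on let $M$ be the largest of the four resulting functions $M$,
expressed in the original coordinates.
Because $M$ does not depend on $L$, one may choose
\begin{equation}\label{L}
L(s)=16\max\{M(u,v)^2:|u|,|v|\le|s|+1\}.
\end{equation}
This is even, and
\begin{equation}\label{LL}
L(u)L(v)\ge256\,M(u,v)^2.
\end{equation}
Take a single $\lambda$ satisfying (\ref{lam}) for all four constructions.
This gives four solutions, each obeying its own version of (\ref{est}) and (\ref{good}):
\begin{center}
\begin{tabular}{cccc}
solution & first term & good half-plane & good half-plane\\ \hline
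$P_1$ & $F(u)$  & $v\le0$ if its end has type $+$ & $v\ge0$ if type $-$\\
$P_2$ & $F(v)$  & $u\le0$ if its end has type $+$ & $u\ge0$ if type $-$\\
$Q_1$ & $F(-u)$ & $v\ge0$ if its end has type $+$ & $v\le0$ if type $-$\\
$Q_2$ & $F(-v)$ & $u\ge0$ if its end has type $+$ & $u\le0$ if type $-$
\end{tabular}
\end{center}
If $P$ and $Q$ are positive solutions then $\psi=Q+iP$ has $j=PQ\,d\ln(P/Q)$.
It is therefore enough to make both null derivatives of $\ln(P/Q)$ positive.

\paragraph{Ends of mixed type.}
Suppose that $u\to+\infty$ and $v\to-\infty$ have type $+$, and the other two ends have type $-$.
Take $P=P_1$ and $Q=Q_2$. Both of their half-planes are good, so both are positive.
By (\ref{est}), $P\le2MF(u)$ and $Q\le2MF(-v)$. Then (\ref{est}) and (\ref{good}) give
\begin{equation}
\partial_u\ln\frac PQ\ge\frac{L(u)}{4M}-\frac{2M}{L(v)},\qquad
\partial_v\ln\frac PQ\ge\frac{L(v)}{4M}-\frac{2M}{L(u)},
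\end{equation}
and both are positive by (\ref{LL}).

\paragraph{All ends of type $+$.}
Take $P=P_1+P_2$ and $Q=Q_1+Q_2$. The solution $P_1$ satisfies (\ref{good}) for $v\le0$.
It also does so for $|v|\le|u|+1$, by (\ref{est}), because $L(u)\ge16M$ there.
In the remaining region $v>|u|+1$ one has $F(u)\le F(v-1)\le F(v)/L(v)$ and $L(v)\ge16M$.
Using (\ref{est}) in that region, it follows that everywhere
\begin{equation}
P_1\ge\frac{F(u)}{2}-\frac{F(v)}{16},\qquad
\partial_uP_1\ge\frac{F'(u)}{2}-\frac{MF(v)}{L(v)}.
\end{equation}
The same holds for $P_2$ with $u$ and $v$ exchanged, and $|\partial_uP_2|\le MF(v)/L(v)$ by (\ref{est}).
Adding,
\begin{equation}
\frac14\le\frac{P}{F(u)+F(v)}\le2M,\qquad P_u\ge\frac{L(u)F(u)}{2}-\frac{2MF(v)}{L(v)}.
\end{equation}
Hence $P>0$, and by the reflected argument $Q>0$, with
\begin{align}
\frac{P_u}{P}&\ge\frac{L(u)}{4M}\,\frac{F(u)}{F(u)+F(v)}-\frac{8M}{L(v)},\\
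-\frac{Q_u}{Q}&\ge\frac{L(u)}{4M}\,\frac{F(-u)}{F(-u)+F(-v)}-\frac{8M}{L(v)}.
\end{align}
Since $F$ is increasing, the first ratio of $F$'s is at least $1/2$ when $u\ge v$,
and the second is at least $1/2$ when $u\le v$. So by (\ref{LL})
\begin{equation}
\partial_u\ln\frac PQ\ge\frac{L(u)}{8M}-\frac{16M}{L(v)}>0.
\end{equation}
Exchanging $u$ and $v$ gives $\partial_v\ln(P/Q)>0$.

\paragraph{The cosmological potential.}
It remains to find the types for the $W$ of (\ref{wdw}).
The ends $u\to+\infty$ and $v\to-\infty$ have $\chi\to+\infty$, and the other two have $\chi\to-\infty$.
In each pair there is a future end, on which $\beta=|\chi|+O(1)$,
and a past end, on which $\beta=-|\chi|+O(1)$.
If $k\le0$ and $\cV\ge0$ at large $|\chi|$, all four ends are positive.
If $k=1$, suppose that $\cV>0$ at large $|\chi|$ and that the exponents
\begin{equation}\label{sigma}
\sigma_\pm=\lim_{\chi\to\pm\infty}\frac{\ln\cV(\chi)}{|\chi|}\in[-\infty,\infty]
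\end{equation}
exist. A future end is positive if its exponent has $\sigma>-2$, and negative if $\sigma<-2$.
A past end is decaying if $\sigma<6$, and positive if $\sigma>2$.
So both ends of a pair have type $+$ when $\sigma>-2$, and both have type $-$ when $\sigma<-2$.
The two cases above, with $\chi\to-\chi$ if necessary, now give:

\medskip\noindent\textbf{(R3)}
\emph{Let $\cI=\mathbb{R}$. A timelike wavefunction exists if $k\le0$ and $\cV\ge0$ for large $|\chi|$.
One also exists if $k=1$, the exponents (\ref{sigma}) exist, neither equals $-2$,
and at least one exceeds $-2$.}
\medskip

This covers, for all three curvatures, the massive scalar field, every polynomial $\cV$ which is
positive at infinity, and the Palatini Higgs model $A=1+\xi\phi^2$, $B=1$,
$V=(\phi^2-\phi_0^2)^2$ with $\xi>0$. All of these have $\sigma_\pm=0$.

Finally let $\cI$ and $\cV$ be arbitrary, and fix a compact interval in $\cI$.
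Choose a smooth potential on $\mathbb{R}$ which equals $\cV$ near that interval and equals $1$ at
large $|\chi|$. By (R3) it has a timelike wavefunction.
Take the Cauchy data of this wavefunction on a line of constant $\chi$ in the interval,
and evolve them in $\chi$ with the true equation.
By uniqueness the two solutions agree over the interval, so:

\medskip\noindent\textbf{(R4)}
\emph{For all $A,B>0$, every $V$ of any sign, every $k$ and every compact range of $\phi$,
there is a global solution of (\ref{wdw}) whose current is timelike throughout that range,
for all scale factors $0<a<\infty$.}

\section{Critical potential}\label{cp}
The exponent $-2$ cannot simply be admitted in (R3).
Let $k=1$, let $\cI$ be unbounded above, and suppose that $\cV=ce^{-2\chi}$ with $c>0$
for all large $\chi$. This potential belongs to the soluble family of \cite{ghm}.
In the increasing null coordinates
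\begin{equation}
x=\frac{e^{4u}}{16c\hbar^2},\qquad s=ce^{4v}-1,
\end{equation}
equation (\ref{wdw}) becomes
\begin{equation}\label{crit}
\psi_{xs}+s\psi=0
\end{equation}
on a half-strip $x\ge x_0$, $|s|\le\epsilon<1$. Thus $W$ changes sign across the null line $s=0$.
Suppose that a solution has timelike current on this half-strip,
so that after conjugation if necessary its phase has $S_x>0$ and $S_s>0$.
A contradiction is reached in three steps.

\paragraph{The phase is confined.}
By (\ref{crit}), $\psi_s(x,0)$ is constant, and it is non-zero because $j_s>0$.
Multiply $\psi$ by a constant to make $\psi_s(x,0)=i$.
Then $\re\psi(x,0)=j_s(x,0)>0$, so one can take $|S(x,0)|<\pi/2$,
and $S(x,0)$ increases strictly to a limit $S_\infty\le\pi/2$.

Choose $\theta$ with $-\pi/2<\theta<S(x_0,0)$ and put $T=\im(e^{-i\theta}\psi)$,
so that $T_s(x_0,0)=\cos\theta>0$.
Reduce $\epsilon$ until $S(x_0,-\epsilon)>\theta$ and $T_s(x_0,s)\ge b$ on $[-\epsilon,0]$ for some $b>0$.
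For $x\ge x_0$ and $-\epsilon\le s\le0$, monotonicity gives $\theta<S<\pi/2<\theta+\pi$, hence $T>0$.
There $T_{xs}=|s|T\ge0$, so $T_s\ge b$ and $T\ge b(s+\epsilon)$.
Using the equation once more, $T_s\ge b(x-x_0)|s|(s+\epsilon)$. Integrating from $s=-\epsilon$,
\begin{equation}\label{grow}
T(x,s)\to\infty\quad\text{as }x\to\infty,\quad\text{uniformly for }-\epsilon/2\le s\le0.
\end{equation}

To pass to $s>0$, put $D(x,s)=\psi(x,s)-\psi(x,-s)$ for $0\le s\le\epsilon$.
This solves (\ref{crit}) and vanishes at $s=0$, so
\begin{equation}\label{K}
D_x=-KD,\qquad (Kf)(s)=\int_0^ss'f(s')\,ds',
\end{equation}
and $D(x,\cdot)=e^{-(x-x_0)K}D(x_0,\cdot)$.
When $f(0)=0$, induction gives
$K^lf(s)=\frac{1}{l!}\int_0^s\left(\frac{s^2-s'^2}{2}\right)^lf'(s')\,ds'$.
Summing the exponential series,
\begin{equation}\label{bessel}
D(x,s)=\int_0^sJ_0\left(\sqrt{2(x-x_0)(s^2-s'^2)}\right)D_s(x_0,s')\,ds',
\end{equation}
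where $J_0$ is the Bessel function. Use (\ref{bessel}) to define $D$ for all real $x$.
Then (\ref{K}) holds for all $x$, $D$ is bounded for $x\ge x_0$, and
\begin{equation}\label{subexp}
|D|\le\text{const}\cdot\exp\left(\epsilon\sqrt{2(x_0-x)}\right)\qquad\text{for }x\le x_0.
\end{equation}
By (\ref{grow}) and the boundedness of $D$, there is an $x_1$ such that $T>0$ for $x\ge x_1$
and $|s|\le\epsilon/2$. By continuity $\theta<S<\theta+\pi$ there.

\paragraph{Positivity propagates backwards.}
For $x\ge x_1$ and $0<s\le\epsilon/2$ it follows that $S(x,s)-S(x,0)$ lies in $(0,\pi)$
and $S(x,-s)-S(x,0)$ lies in $(-\pi,0)$. Hence $\im(e^{-iS(x,0)}D(x,s))>0$.
For $x'\le x$ one has $D(x',\cdot)=e^{(x-x')K}D(x,\cdot)$,
and this real operator preserves positivity on $(0,\epsilon/2]$. Therefore
\begin{equation}\label{back}
\im\left(e^{-iS(x,0)}D(x',s)\right)>0\qquad
\text{for }x\ge x_1,\quad x'\le x,\quad 0<s\le\epsilon/2.
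\end{equation}

\paragraph{No positive component exists.}
Let $Z=\im(e^{-i\omega}D)$ for a real constant $\omega$,
and suppose that $Z\ge0$ on $\mathbb{R}\times[0,\epsilon/2]$. We claim that $Z=0$ there.
By (\ref{K}), $(-\partial_x)^lZ=K^lZ\ge0$ for all $l$, so $Z$ is completely monotone in $x$.
Bernstein's theorem \cite{widder} states that a completely monotone function on an open right half-line
is the Laplace transform of a unique non-negative measure on $[0,\infty)$.
Applied on every such half-line, it gives $Z(x,s)=\int e^{-tx}d\nu_s(t)$ for all real $x$.
Any mass of $\nu_s$ in $t>0$ would make $Z$ grow at least exponentially as $x\to-\infty$,
contrary to (\ref{subexp}). So $KZ=-Z_x=0$, and differentiating in $s$ proves the claim.

Letting $x\to\infty$ in (\ref{back}) gives $\im(e^{-iS_\infty}D)\ge0$ on $\mathbb{R}\times[0,\epsilon/2]$.
By the claim, $D=e^{iS_\infty}Y$ there with $Y$ real.
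Now (\ref{back}) reads $Y(x',s)\sin(S_\infty-S(x,0))>0$.
The sine is positive, so $Y>0$ on $\mathbb{R}\times(0,\epsilon/2]$.
But the claim with $\omega=S_\infty-\pi/2$ gives $Y=0$, which is the contradiction. Thus:

\medskip\noindent\textbf{(R5)}
\emph{If $k=1$ and $\cV=ce^{-2\chi}$, $c>0$, on a half-line $\chi\ge\chi_0$,
then there is no timelike wavefunction.}
\medskip

No boundary or growth condition on $\psi$ was used.
The model (\ref{expo}) has $\sigma_\pm=\mp2\gamma$, so (R2), (R3), (R5) and the reflection
$\chi\to-\chi$ settle it completely:
\begin{equation}\label{iff}
\text{(\ref{expo}) has a timelike wavefunction}\iff(k,|\gamma|)\ne(1,1).
\end{equation}

\section{Conclusion}\label{conc}
A timelike current does not require exponential couplings, a constant potential or flat space.
It occurs in every flat or open theory with $V\ge0$, in closed theories under the conditions of (R3),
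and in every theory over any compact range of the field.
It can nevertheless be impossible globally, and by (\ref{iff}) this happens in a closed universe at
$\gamma=1$, the value near which \cite{roberts} expects the exponent to lie.

Two of the reservations in \cite{roberts} can now be answered.
The Born density need not be constant, as (R1) and (R2) show.
Other solutions do behave differently: in any theory the data (\ref{data}) with $|h|>|g'|$
give a spacelike current on $\chi=0$.
Moreover (R2)--(R4) include constant $A$, so a timelike current is not by itself evidence that
non-minimal coupling transfers anything from matter to geometry.

Three matters remain open.
Firstly, the wavefunctions of \S\ref{nn} and \S\ref{gp} have positive real part wherever their current
was shown to be timelike, so they are not oscillating semiclassical states,
and finite flux has been obtained only in (R1).
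Secondly, the global question is not decided for all potentials. Those left include potentials
negative at arbitrarily large field and, for $k=1$, those with both exponents below $-2$,
those with an exponent $-2$ not covered by (R5), and those with $\cI\ne\mathbb{R}$.
Thirdly, other operator orderings change $W$ at the past ends and need separate treatment.

\begin{thebibliography}{99}

\bibitem{bkst}
S. Basilakos, G. Kouniatalis, E.N. Saridakis, C. Tzerefos,
Bohmian Quantum Cosmology from the Wheeler-DeWitt Equation.
arXiv:2512.18818.

\bibitem{ch}
R. Courant, D. Hilbert,
Methods of Mathematical Physics, Volume II, Chapter V,
Interscience 1962.

\bibitem{fpv}
J.C. Fabris, N. Pinto-Neto, A.F. Velasco,
Quantum cosmology in scalar-tensor theories with non-minimal coupling.
{\it Class. Quantum Grav.} {\bf 16} (1999) 3807.

\bibitem{ghm}
L.J. Garay, J.J. Halliwell, G.A. Mena Marug\'an,
Path-integral quantum cosmology: a class of exactly soluble scalar-field minisuperspace models
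with exponential potentials.
{\it Phys. Rev. D} {\bf 43} (1991) 2572.

\bibitem{mlk}
N. Maki, C.-M. Lin, K. Kohri,
Simple Analytical Solutions of the Wheeler-DeWitt Equation in the Classical Hamilton-Jacobi Limit.
arXiv:2604.25240.

\bibitem{pf}
M.V. Perel, I.V. Fialkovsky,
Exponentially localized solutions of the Klein-Gordon equation.
arXiv:0711.4143.

\bibitem{pm}
L.O. Pimentel, C. Mora,
Quantum Cosmology in some Scalar-tensor Theories.
arXiv:gr-qc/9803025.

\bibitem{pw}
M.H. Protter, H.F. Weinberger,
Maximum Principles in Differential Equations, Chapter 4,
Prentice-Hall 1967.

\bibitem{roberts}
M.D. Roberts,
Non-metric Quantum Cosmology.
arXiv:1611.09221.

\bibitem{sm}
R. Sengupta, P. Vargas Moniz,
Torsion, Frames and Quantum Bounces: Inflation and Ekpyrotic Contraction in Quantum Trajectory
Cosmology with a Non-Minimally Coupled Scalar.
arXiv:2611.02036.

\bibitem{vil}
A. Vilenkin,
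Interpretation of the wave function of the Universe.
{\it Phys. Rev. D} {\bf 39} (1989) 1116.

\bibitem{widder}
D.V. Widder,
The Laplace Transform, Chapter IV,
Princeton University Press 1941.

\end{thebibliography}
\end{document}
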